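\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp Regularization in the Kazantsev-Kraichnan Model]
{Sharp Anomalous Regularization and Blow-up in the Kazantsev-Kraichnan Model}
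\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a passive vector field in dimension $d\ge3$, transported and stretched by Kraichnan's white-in-time velocity of H\"older exponent $\alpha\in(0,1)$. Bagnara, Grotto and Maurelli proved well-posedness and a gain of regularity in an open window of parameters. We find the exact ranges in mean square, endpoints included. A nonzero solution with finite second moments exists if and only if $\alpha$ is at most Kazantsev's dynamo threshold and the datum lies in one explicit Sobolev space. At every positive time its mean energy spectrum then obeys the anomalous power law predicted by Vergassola. We also prove that the $L^2$ norm of any nonzero solution blows up instantaneously, almost surely.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a divergence-free field $M$ on $\R^d$, $d\ge 3$, which evolves under a divergence-free velocity $u$ according to
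\begin{equation}\label{eq:KK}
\partial_tM+(u\cdot\nabla)M=(M\cdot\nabla)u.
\end{equation}
For $d=3$ this is both the induction equation in a perfect conductor and the vorticity equation with prescribed velocity. In the \emph{Kazantsev-Kraichnan model} \cite{Kaz,Kra}, $u$ is centered and Gaussian, with covariance $\delta_0(t-t')Q(x-y)$ and
\begin{equation}\label{eq:Q}
\widehat Q(n)=\br{n}^{-d-2\alpha}\Big(I-\frac{nn^\top}{|n|^2}\Big),\qquad \alpha\in(0,1).
\end{equation}
Such a velocity is only $C^{\alpha-}$ in space.

Without stretching, one obtains Kraichnan's passive scalar. That model is well-posed \cite{LR}, and its solutions gain regularity \cite{CM,GGM}. The sharp gain is known \cite{DGP}; see also \cite{Row,BP}.

For \eqref{eq:KK}, the closest result is due to Bagnara, Grotto and Maurelli \cite[Theorem 3.12]{BGM}. It involves a threshold $\alpha_d$ and two exponents $s_-\le s_+$, recalled in \eqref{eq:roots} below. For $\alpha<\alpha_d$ and $s_-<s<s_+\wedge\frac d2$, they construct a solution from every datum in $\dot H^{-s}$, prove
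\[
\sup_{t\le T}\E\|M_t\|^2_{\dot H^{-s}}+\int_0^T\E\|M_t\|^2_{\dot H^{-s+1-\alpha}}\dd t\lesssim\|M_0\|_{\dot H^{-s}}^2,
\]
and show uniqueness in $L^2_{t,\omega}\dot H^{-s+1-\alpha}$. Their theorem does not cover other values of $s$ or $\alpha\ge\alpha_d$, and it gives no lower bounds. They also argue heuristically that the $L^2$ norm should blow up at once.

We treat all parameters. Put $\sigma_\pm=s_\pm-1+\alpha$.

\begin{theorem}[Informal statement, see Theorems \ref{thm:main}--\ref{thm:L2}]
Let $d\ge3$, $\alpha\in(0,1)$ and $M_0\ne0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A solution with finite second moments exists if and only if $\alpha\le\alpha_d$ and $M_0\in H^{-s_+}$. It is pathwise unique in a class which contains every solution with paths in $L^2_tH^{-\sigma_+}$.
\item For every $t>0$ there is $A_t\in(0,\infty)$ such that this solution satisfies
\[
\E\int_{|n|\le R}|\widehat M_t(n)|^2\dd n\sim A_tR^{2\sigma_-}\qquad(R\to\infty).
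\]
\item The evolution is bounded on $H^{-s}$ in mean square if and only if $\sigma_-<s\le s_+$. It gains $1-\alpha$ derivatives in $L^2_{t,\omega}$ if and only if $s_-<s<s_+$.
\item For $\alpha>\alpha_d$ and viscosity $\nu\to0$, second moments grow at an exponential rate of order $\nu^{-(1-\alpha)/\alpha}$.
\item For every $\alpha$ and every solution, almost surely $\int_0^t\|M_r\|_{L^2}^2\dd r=\infty$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=3$ one has $\alpha_3=\frac12$ and $s_\pm=\frac74-\frac\alpha2\pm\frac{\sqrt3}4\sqrt{3-4\alpha-4\alpha^2}$. At $\alpha=\frac14$, the window of \cite{BGM} is approximately $(1.05,1.5)$ and the optimal one is approximately $(0.30,2.20]$. At $\alpha=\frac12$ the former is empty and the latter is $(1,\frac32]$.
\end{remark}

Except for uniqueness and (e), these are statements about second moments. We do not exclude solutions of infinite variance when $\alpha>\alpha_d$. We also do not prove that $\sigma_-$ is the almost sure regularity exponent, or that the uniqueness class is the largest possible.

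The proof starts from the Fourier energy balance of \cite{GGM,BGM}. There it is tested against a fixed weight $|n|^{-2s}$, and this gives decay only for $s_-<s<s_+$. We use a time-dependent weight instead. The mean spectrum solves a closed equation with a positive kernel, so it obeys a comparison principle. In dimension $d+2$ the scale-invariant version of this equation has an explicit positive solution. We show that this solution bounds the true evolution from above and from below at all scales, including when $\alpha=\alpha_d$.

The exponents themselves come from the physical literature. The threshold goes back to Kazantsev \cite{Kaz}; see \cite{Vin} for the growth rate and \cite{AH} for general $d$. The exponent $2\sigma_-$ is Vergassola's \cite{Ver}. Eyink and Neto \cite{EN}, following \cite{BGK,EX}, studied self-similar solutions below the threshold by a formal slow-mode expansion, and our weight is a solution of that kind. Viewing isotropic solenoidal correlations as radial functions in dimension $d+2$ is a classical device. On the mathematical side, we use the Wiener chaos construction of \cite{LR,LoR}. The dichotomy at $\alpha_d$ is analogous to the theorem of Baras and Goldstein \cite{BG} on the heat equation with an inverse square potential.

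Section \ref{sec:heur} introduces the exponents and the weight, and Section \ref{sec:setting} states the results. Section \ref{sec:chaos} derives the equation for the mean spectrum, and Section \ref{sec:est} proves the main estimate. Existence and regularity, uniqueness, and blow-up are proved in Sections \ref{sec:ex}, \ref{sec:uniq} and \ref{sec:blow}.

\subsection{Notation}
Throughout,
\[
\gamma=1-\alpha,\qquad m=\tfrac d2+\alpha,\qquad N=d+2,\qquad\theta=\tfrac{2(d-2)}{d-1}\in[1,2),
\]
so that $N-2m=2\gamma$. We write $\br n=(1+|n|^2)^{1/2}$ and $P^\perp_n=I-nn^\top/|n|^2$. The unitary Fourier transform on $\R^d$ is denoted by a hat. On $\R^N$ we use $\cF g(n)=\int e^{-in\cdot x}g(x)\dd x$. A radial function is regarded as a function on $\R^d$ or on $\R^N$, as needed, and its value at the origin is ignored. For radial $\psi$ we set
\[
\cE(\psi,M)=\int_{\R^d}\psi(n)|\widehat M(n)|^2\dd n,\qquad\|M\|^2_{H^{-s}}=\cE(\br\cdot^{-2s},M).
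\]
We fix $T>0$ and a smooth, radially nonincreasing cutoff $\chi$, equal to $1$ for $|n|\le1$ and to $0$ for $|n|\ge2$. Implicit constants may depend on $d,\alpha,T$ and on Sobolev indices.

\section{Heuristic Derivation in the Statistically Self-similar Case}\label{sec:heur}

Replace $\br n$ by $|n|$ in \eqref{eq:Q}. Formally, $\frac{\mathrm d}{\mathrm dt}\E\,\cE(\psi,M_t)=\E\,\cE(\cL\psi,M_t)$, where $\cL$ is conjugate under $\cF$ to
\begin{equation}\label{eq:A}
\cA g=b\Delta g+\theta\dv(g\nabla b),\qquad b(x)=\beta|x|^{2\alpha},\quad x\in\R^N,
\end{equation}
for some $\beta>0$. Only this interpretation is heuristic. The identities below are exact for $x\neq0$ and will be used in the proofs.

\subsection{Regime of parameters}
Differentiating gives
\begin{equation}\label{eq:Apower}
\cA|x|^{2s-N}=-2\beta p(s)|x|^{2(s-\gamma)-N},\qquad p(s)=(s-1)(N-2s)-2\theta\alpha(s-\gamma).
\end{equation}
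Up to a positive factor, $p(s)$ is the constant $\eta_{d,s,\alpha}$ of \cite{BGM}. In the variable $z=s-1$ it reads $-2z^2+(d-2\theta\alpha)z-2\theta\alpha^2$, and $d>2\theta\alpha$. Hence $p$ has real roots $s_\pm$ if and only if $\alpha\le\alpha_d$, where
\begin{equation}\label{eq:roots}
\alpha_d=\frac d{2\theta+4\sqrt\theta},\qquad s_\pm=1+\frac{d-2\theta\alpha\pm\sqrt{(d-2\theta\alpha)^2-16\theta\alpha^2}}4 .
\end{equation}
These are the parameters of \cite[Hypothesis 3.11]{BGM}, and $\alpha_d<1$ exactly when $d\le8$. For $\alpha\le\alpha_d$ the roots in $z$ are positive, with sum less than $d/2$. With $\sigma_\pm=s_\pm-\gamma$, this gives
\[
1<s_-\le s_+<N/2,\qquad\alpha<\sigma_-\le\sigma_+<m.
\]

\subsection{A self-similar solution}
Let $\alpha\le\alpha_d$, $\lambda=1+(s_+-s_-)/\gamma$ and $y=|x|^{2\gamma}$. Then
\[
\cA\big(|x|^{2s_+-N}f(y)\big)=4\beta\gamma^2|x|^{2s_+-N}\big(yf''(y)+\lambda f'(y)\big),
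\]
since both sides are second order operators in $f$ which agree on powers, by \eqref{eq:Apower}. It follows that
\begin{equation}\label{eq:g}
g(t,x)=t^{-\lambda}|x|^{2s_+-N}\exp\Big(-\frac{|x|^{2\gamma}}{4\beta\gamma^2t}\Big)\quad\text{solves}\quad\partial_tg=\cA g.
\end{equation}
Set $\Phi(t)=\cF g(t)$ and $\phi=\Phi(1)$. By scaling,
\begin{equation}\label{eq:scaling}
\Phi(t,n)=t^{\sigma_-/\gamma}\phi(t^{1/2\gamma}n).
\end{equation}
We will see that $\phi\asymp\br n^{-2s_+}$. One expects $\E\,\cE(\Phi(\tau),M_t)\approx\cE(\Phi(\tau+t),M_0)$. As $\tau\to0$, the left side measures $R^{-2\sigma_-}$ times the energy below frequency $R=\tau^{-1/2\gamma}$, while the right side remains comparable to $\|M_0\|^2_{H^{-s_+}}$.

\section{Rigorous Setting and Main Result}\label{sec:setting}

\subsection{Definition of solution}
We use the formulation of \cite[Section 3]{BGM}. On a filtered probability space satisfying the usual conditions, let $W=\sum_jv_jW^j$. Here the $W^j$ are independent Brownian motions, and $(v_j)$ is a fixed multiple of an orthonormal basis of $H^m_{\dv}$, normalized by $\sum_jv_j(x)\otimes v_j(y)=Q(x-y)$. Let $Q(0)=c_0I$ and $B[M]v=(v\cdot\nabla)M-(M\cdot\nabla)v$. The It\^o form of \eqref{eq:KK}, with viscosity $\nu\ge0$, is
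\begin{equation}\label{eq:SPDE}
M_t=M_0-\int_0^tB[M_r]\dd W_r+\Big(\nu+\frac{c_0}2\Big)\int_0^t\Delta M_r\dd r.
\end{equation}
Initial data are deterministic and divergence-free.

\begin{definition}
A \emph{solution} is a progressively measurable, divergence-free process with paths in $L^2_tH^{-m}\cap C_tH^{-m-2}$ which satisfies \eqref{eq:SPDE} on $[0,T]$. It is \emph{square integrable} if it belongs to $L^2_{t,\omega}H^{-m}$. It is \emph{strong} if it is adapted to the augmented filtration of $W$.
\end{definition}

This includes all solutions in the sense of \cite{BGM}. The space $H^{-m}$ is dual to the reproducing kernel space of the noise, and Lemma \ref{lem:K} shows that the stochastic integral is well defined.

\subsection{Main result}
For $R\geq1$ let $\zeta(R)=R^{2\sigma_+}$ if $\alpha<\alpha_d$, and $\zeta(R)=R^{2\sigma_+}\log(4R)$ if $\alpha=\alpha_d$. The uniqueness class is defined by the condition
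\begin{equation}\label{eq:U}
\frac1{\zeta(R)}\int_0^T\cE\big(\br{\cdot/R}^{-2m},M_t\big)\dd t\longrightarrow0\quad\text{in probability as }R\to\infty.
\end{equation}
Since $\sigma_+<m$, dominated convergence shows that every process with paths in $L^2_tH^{-\sigma_+}$ satisfies \eqref{eq:U}. No moment assumption is involved.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $\alpha\in(0,1)$, $\nu=0$ and $0\ne M_0\in H^{-m-2}_{\dv}$. A square integrable solution exists if and only if
\[
\alpha\le\alpha_d\qquad\text{and}\qquad M_0\in H^{-s_+}.
\]
In that case there is exactly one square integrable strong solution $M$, and the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Sharp regularity.} For $t>0$, $\E\|M_t\|^2_{H^{-s}}$ is finite if and only if $s>\sigma_-$. For $\sigma_-<s\le s_+$, uniformly in $t\in[0,T]$ and $M_0$,
\begin{equation}\label{eq:twosided}
\E\|M_t\|^2_{H^{-s}}\asymp\int_{\R^d}\br n^{-2s}\big(1+t\br n^{2\gamma}\big)^{-(s_+-s)/\gamma}|\widehat M_0(n)|^2\dd n.
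\end{equation}
\item \textbf{Anomalous spectrum.} For every $t>0$, the quantity $R^{-2\sigma_-}\E\int_{|n|\le R}|\widehat M_t|^2\dd n$ has a finite, positive limit as $R\to\infty$.
\item \textbf{Optimal range.} Let $s\in\R$. The estimate
\begin{equation}\label{eq:bdd}
\sup_{t\le T}\E\|M_t\|^2_{H^{-s}}\lesssim\|M_0\|^2_{H^{-s}}
\end{equation}
holds for all data if and only if $\sigma_-<s\le s_+$. The estimate
\begin{equation}\label{eq:gain}
\int_0^T\E\|M_t\|^2_{H^{-s+1-\alpha}}\dd t\lesssim\|M_0\|^2_{H^{-s}}
\end{equation}
holds for all data if and only if $s_-<s<s_+$. In this last range the two sides of \eqref{eq:gain} are comparable, and $M\in C_tH^{-s}$ almost surely if $M_0\in H^{-s}$.
\item \textbf{Pathwise uniqueness.} $M$ satisfies \eqref{eq:U}. Every solution with the same noise and datum which satisfies \eqref{eq:U} coincides with $M$.
\item \textbf{Vanishing viscosity.} For $\nu>0$ there is exactly one square integrable strong solution $M^\nu$. As $\nu\to0$, $M^\nu_t\to M_t$ in $L^2_\omega H^{-s}$ for all $t>0$ and $s>\sigma_-$.
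\end{enumerate}
\end{theorem}

Estimates \eqref{eq:bdd} and \eqref{eq:gain} also hold with the homogeneous weights used in \cite{BGM}; see Remark \ref{rem:hom}.

\begin{theorem}\label{thm:dynamo}
Let $\alpha>\alpha_d$, $\gamma<s\le m$ and $0\neq M_0\in H^{-s}_{\dv}$. For $\nu\in(0,1]$ there is exactly one square integrable strong solution $M^\nu$. There are $c,C>0$, depending only on $d,\alpha,s$, such that for every $t>0$
\[
ct\le\liminf_{\nu\to0}\nu^{\gamma/\alpha}\log\E\|M^\nu_t\|^2_{H^{-s}}\le\limsup_{\nu\to0}\nu^{\gamma/\alpha}\log\E\|M^\nu_t\|^2_{H^{-s}}\le Ct.
\]
\end{theorem}

\begin{theorem}\label{thm:L2}
Let $\alpha\in(0,1)$ and let $M$ be any solution with $\nu=0$. Almost surely, $\int_I\|M_t\|^2_{L^2}\dd t\in\{0,\infty\}$ for every interval $I\subset[0,T]$. In particular, if $M_0\ne0$, the integral is infinite on every $[0,t]$ with $t>0$.
\end{theorem}

Theorem \ref{thm:L2} confirms the prediction of \cite[Section 2.2]{BGM}.

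\section{Viscous Approximations and Wiener Chaos}\label{sec:chaos}

\subsection{Reduction to a scalar kernel}
Let $\kappa=(2\pi)^{-d/2}|\mathbb S^{d-2}|/|\mathbb S^d|$ and $J(q)=\kappa|q|^{-2}\br q^{-2m}$. With $k=n-q$, define
\[
K\psi(n)=\int_{\R^N}J(q)\big(|k|^2+\theta\,n\cdot q\big)\psi(k)\dd q.
\]
Since $|k|^2+\theta\,n\cdot q=\frac\theta2(|n|^2+|q|^2)+(1-\frac\theta2)|k|^2$, the kernel is positive:
\begin{equation}\label{eq:kernel}
J(q)\big(|k|^2+\theta\,n\cdot q\big)\asymp\br q^{-2m}\big(1+|n|^2/|q|^2\big).
\end{equation}

\begin{lemma}\label{lem:K}
We have $c_0=\int_{\R^N}J$. For $M\in H^{-m}_{\dv}$ and radial Borel $\psi\ge0$,
\[
\sum_j\cE(\psi,B[M]v_j)=\cE(K\psi,M).
\]
Moreover $K\br\cdot^{-2m-2}\lesssim\br n^{-2m}$.
\end{lemma}

\begin{proof}
Both sides of the identity integrate $\psi$ against a measure, so we may take $\psi$ in the Schwartz class. By \cite[Lemma 3.7]{BGM}, the left side then equals $(2\pi)^{-d/2}\int\overline{\widehat M}\cdot\mathbb F\widehat M\dd n$, where
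\[
\mathbb F(n)=\int_{\R^d}\br q^{-2m}\psi(k)\big(|P_q^\perp k|^2I+(d-1)kk^\top-2P_q^\perp kk^\top\big)\dd k.
\]
The matrix $\mathbb F(n)$ commutes with the orthogonal maps fixing $n$. On $n^\perp$, which contains $\widehat M(n)$, it therefore acts as the scalar $\operatorname{Tr}(P_n^\perp\mathbb F(n))/(d-1)$. Put $k_\perp=P_n^\perp k=-P_n^\perp q$. From $P_q^\perp k=P_q^\perp n$ we get
\[
|P_q^\perp k|^2=\frac{|k_\perp|^2|n|^2}{|q|^2},\qquad k_\perp\cdot P_q^\perp k=\frac{|k_\perp|^2\,n\cdot q}{|q|^2}.
\]
The matrix in parentheses thus contributes
\[
\frac{|k_\perp|^2}{|q|^2}\Big(|n|^2+|q|^2-\frac2{d-1}n\cdot q\Big)=\frac{|k_\perp|^2}{|q|^2}\big(|k|^2+\theta\,n\cdot q\big).
\]
If $f$ depends only on $k\cdot n$ and $|k_\perp|$, polar coordinates in $k_\perp$ give
\[
(2\pi)^{-d/2}\int_{\R^d}|k_\perp|^2f\dd k=\kappa\int_{\R^N}f\dd k.
\]
This proves the identity. The same step applied to $c_0=(2\pi)^{-d/2}\int_{\R^d}\br q^{-2m}|P_q^\perp e|^2\dd q$, with $|e|=1$, gives $c_0=\int J$.

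For the last bound, the kernel is $\lesssim\br n^{-2m}$ when $|k|\le|n|/2$, and $\lesssim J(q)|k|^2$ otherwise. Both $\br\cdot^{-2m-2}$ and $J$ are integrable on $\R^N$.
\end{proof}

Set $a_\nu(n)=(c_0+2\nu)|n|^2$, $L_\nu=K-a_\nu$ and $L=L_0$. For any solution and any bounded, compactly supported radial $\psi$, It\^o's formula gives
\begin{equation}\label{eq:Ito}
\mathrm d\cE(\psi,M_t)=\cE(L_\nu\psi,M_t)\dd t-2\sum_j\br{\psi(D)M_t,B[M_t]v_j}\dd W^j_t.
\end{equation}

\subsection{The minimal semigroup}
For radial $\psi\ge0$ define, with values in $[0,\infty]$,
\[
P^\nu_t\psi=\sum_{i\ge0}\int_{t_0+\dots+t_i=t}e^{-t_0a_\nu}Ke^{-t_1a_\nu}\cdots Ke^{-t_ia_\nu}\psi\dd t_1\cdots\mathrm dt_i,
\]
where all $t_j\ge0$, and write $P_t=P^0_t$. This is a positive semigroup, and $P^\nu_t\le P_t$. It satisfies
\begin{equation}\label{eq:Duhamel}
P_t^\nu\psi=e^{-ta_\nu}\psi+\int_0^te^{-(t-r)a_\nu}KP^\nu_r\psi\dd r.
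\end{equation}

\begin{proposition}\label{prop:chaos}
Let $\nu\ge0$ and let $\psi\ge0$ be radial.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every square integrable solution satisfies $\E\,\cE(\psi,M_t)\ge\cE(P^\nu_t\psi,M_0)$.
\item If $\int_0^T\cE(P^\nu_t\br\cdot^{-2m},M_0)\dd t<\infty$, there is exactly one square integrable strong solution $M^\nu$. For it, equality holds in (a).
\item If the hypothesis of (b) holds with $\nu=0$ and $\cE(P_t\psi,M_0)<\infty$, then $\E\,\cE(\psi,M^\nu_t-M^0_t)\to0$ as $\nu\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S^\nu_t=e^{t(\nu+c_0/2)\Delta}$ and $(\cT M)_t=-\int_0^tS^\nu_{t-r}B[M_r]\dd W_r$. For processes in $L^2_{t,\omega}H^{-m}$, equation \eqref{eq:SPDE} is equivalent, up to modification, to the mild equation $M=S^\nu M_0+\cT M$ \cite[Chapter 6]{DZ}. By It\^o's isometry and Lemma \ref{lem:K},
\begin{equation}\label{eq:iso}
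\E\,\cE(\psi,(\cT M)_t)=\int_0^t\E\,\cE\big(K(e^{-(t-r)a_\nu}\psi),M_r\big)\dd r.
\end{equation}
Since $\cT M$ is centered, iterating \eqref{eq:iso} and dropping the nonnegative remainder proves (a).

For (b), let $M^{\nu,i}=\cT^iS^\nu M_0$. By induction and \eqref{eq:iso}, this process is well defined and lies in the $i$-th Wiener chaos, and $\E\,\cE(\psi,M_t^{\nu,i})$ is the $i$-th term of $\cE(P^\nu_t\psi,M_0)$. The orthogonal series $M^\nu=\sum_iM^{\nu,i}$ therefore converges in $L^2_{t,\omega}H^{-m}$. It solves the mild equation and gives equality in (a). If $D$ is the difference of two square integrable strong solutions, its chaos components satisfy $D^0=0$ and $D^{i+1}=\cT D^i$. Hence $D=0$.

For (c), put $D^{\nu,i}=M^{\nu,i}-M^{0,i}$. We have $\E\,\cE(\psi,D_t^{\nu,i})\le4\E\,\cE(\psi,M_t^{0,i})$. It suffices to show that the left side tends to zero, for all $i,t,\psi$ for which the right side is finite. For $i=0$ this is dominated convergence. With $\psi_r=K(e^{-(t-r)a_0}\psi)$,
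\begin{align*}
\tfrac12\E\,\cE(\psi,D_t^{\nu,i+1})\le{}&\int_0^t\E\sum_j\cE\big(\psi,(S^\nu_{t-r}-S^0_{t-r})B[M_r^{0,i}]v_j\big)\dd r\\
&+\int_0^t\E\,\cE(\psi_r,D_r^{\nu,i})\dd r.
\end{align*}
Both integrands are bounded by $4\E\,\cE(\psi_r,M_r^{0,i})$, which is integrable by \eqref{eq:iso}. Both tend to zero for almost every $r$, the second by induction.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Let $u(t,n)$, $t\in[0,T]$, be radial, Borel and $C^1$ in $t$. Assume that $K|u|$ is integrable in $t$ for each $n\neq0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $u\ge0$ and $\partial_tu\ge L_\nu u$, then $P^\nu_tu(0)\le u(t)$.
\item If $u$ is bounded above, $u\le0$ outside a fixed ball $\mathcal B$, and $\partial_tu\le L_\nu u$, then $u(t)\le P^\nu_t\big(u(0)_+\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $u(t)\ge e^{-ta_\nu}u(0)+\int_0^te^{-(t-r)a_\nu}Ku(r)\dd r$, and we iterate. In (b),
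\[
u(t)_+\le e^{-ta_\nu}u(0)_++\mathbf 1_{\mathcal B}\int_0^te^{-(t-r)a_\nu}K\big(u(r)_+\big)\dd r.
\]
By \eqref{eq:kernel}, $\mathbf 1_{\mathcal B}K\mathbf 1_{\mathcal B}$ is bounded on $L^\infty$. The remainder after $i$ iterations is thus $O((CT)^i/i!)$.
\end{proof}

\section{Regularization Estimate}\label{sec:est}

\begin{proposition}\label{prop:main}
Let $\alpha\le\alpha_d$. Then
\begin{equation}\label{eq:Phi}
\Phi(t,n)\asymp t^{\sigma_-/\gamma}\br{t^{1/2\gamma}n}^{-2s_+}=t^{-\lambda}\big(t^{-1/\gamma}+|n|^2\big)^{-s_+},
\end{equation}
and there is $\rho=\rho(d,\alpha)$ such that, for all $\tau>0$ and $t\ge0$,
\begin{equation}\label{eq:main}
e^{-\rho t}\,\Phi(\tau+t)\le P_t\Phi(\tau)\le e^{\rho t}\,\Phi(\tau+t).
\end{equation}
\end{proposition}

The two lemmas used in the proof hold for every $\alpha\in(0,1)$.

\subsection{Comparison with the self-similar operator}
Since $J$ is even and $c_0=\int J$, we have $L\psi(n)=\int_{\R^N}J(q)\,\delta\psi(n,q)\dd q$, where
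\[
\delta\psi(n,q)=\frac12\sum_\pm\big(|n\mp q|^2\pm\theta\,n\cdot q\big)\psi(n\mp q)-|n|^2\psi(n).
\]
Define $\cL$ by the same formula, with $J$ replaced by $J_*(q)=\kappa|q|^{-N-2\alpha}\ge J(q)$. Note that $\cL[\psi(\cdot/R)]=R^{2\gamma}(\cL\psi)(\cdot/R)$.

\begin{lemma}\label{lem:pert}
Fix $\gamma<s_1\le s_2<N/2$. Let $n\in\R^N$, $A>0$ and $\Lambda>0$, with $\Lambda\ge|n|$. Suppose that $|\nabla^i\psi|\le A\Lambda^{-i}$ on $B(n,\Lambda/2)$ for $i=0,1,2$, and that
\[
|\psi(k)|\le A\max\big\{(\Lambda/|k|)^{2s_1},(\Lambda/|k|)^{2s_2}\big\}\quad\text{for all }k.
\]
Then
\[
|L\psi(n)|\le\int J_*|\delta\psi|\dd q\lesssim A\Lambda^{2\gamma},\qquad|L\psi(n)-\cL\psi(n)|\lesssim A.
\]
\end{lemma}

\begin{proof}
For $|q|\le\Lambda/2$, Taylor's formula gives $|\delta\psi|\lesssim A|q|^2$. For $|q|>\Lambda/2$ we have $|\delta\psi|\lesssim A\Lambda^2+|q|^2\sum_\pm|\psi(n\pm q)|$ and $|q|\gtrsim\Lambda+|n\pm q|$. Therefore
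\[
\int J_*|\delta\psi|\dd q\lesssim A\Lambda^{2\gamma}+\int_{\R^N}(\Lambda+|k|)^{-2m}|\psi(k)|\dd k\lesssim A\Lambda^{2\gamma}.
\]

For the second bound, $|q|^2(J_*-J)\lesssim w(q):=|q|^{-2m}\br q^{-2}$. The function $w$ is integrable on $\R^N$, and $w\le|q|^{-N}$. All the terms above are $O(A|q|^2)$, except those with $|q|>\Lambda/2$ and $|n\pm q|\le\Lambda$. So
\[
|L\psi-\cL\psi|(n)\lesssim A\int w+\Lambda^{-N}\int_{|k|\le\Lambda}|\psi(k)|\dd k\lesssim A.\qedhere
\]
\end{proof}

\subsection{Explicit computations}
We now fix $\beta$ in \eqref{eq:A} by requiring $b(x)=\int_{\R^N}(1-\cos q\cdot x)J_*(q)\dd q$. Let $G_v$ be the heat kernel on $\R^N$, so that $\cF G_v=e^{-v|n|^2}$.

\begin{lemma}\label{lem:conj}
Let $f=\int_0^\infty G_v\,\pi(\mathrm dv)$, with $\pi$ a nonnegative measure, and assume that $|x|^{-2\gamma}f$ is locally integrable. Then $\cL\cF f$ is continuous away from the origin and equals $\cF(\cA f)$, where $\cA f$ is computed pointwise for $x\ne0$.
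\end{lemma}

\begin{proof}
For a Schwartz function $h$,
\[
\cF(bh)(n)=\int J_*(q)\Big(\cF h(n)-\frac12\sum_\pm\cF h(n\pm q)\Big)\dd q.
\]
Apply this to the three terms of $\cA f=b\Delta f+\theta\Delta(bf)-\theta\dv(b\nabla f)$, with $f=G_v$ and $\psi=\cF f$. Before symmetrization in $q$, the integrands are
\[
|k|^2\psi(k)-|n|^2\psi(n),\qquad\theta|n|^2\big(\psi(k)-\psi(n)\big),\qquad\theta\big(|n|^2\psi(n)-n\cdot k\,\psi(k)\big).
\]
Their sum is $(|k|^2+\theta\,n\cdot q)\psi(k)-|n|^2\psi(n)$. This proves the claim for $G_v$.

In general, the hypothesis means $\int\min(v^{-\gamma},v^{-N/2})\,\pi(\mathrm dv)<\infty$. We have $|\cA G_v|\lesssim|x|^{-2\gamma}G_{2v}$. Splitting the $q$-integral as in Lemma \ref{lem:pert} for $v=1$, and then rescaling, gives
\[
\int J_*\,|\delta\cF G_v|\dd q\lesssim v^{-\gamma}\br{\sqrt v\,n}^{-2m}\lesssim\min(v^{-\gamma},v^{-N/2})\,(1+|n|^{-2m}).
\]
After integration in $\pi$, both bounds are locally integrable and bounded at infinity. Fubini's theorem and dominated convergence conclude the proof.
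\end{proof}

By Bernstein's theorem, any completely monotone function of $|x|^2$ which vanishes at infinity is such a mixture. This covers $|x|^{2s-N}$ for $s<N/2$, and also the function $g(t)$ in \eqref{eq:g}.

Recall that $|n|^{-2s}=C_s\cF|x|^{2s-N}$ for $0<s<N/2$, with $C_s=\Gamma(\frac N2-s)/(4^s\pi^{N/2}\Gamma(s))$. Lemma \ref{lem:conj} and \eqref{eq:Apower} give
\begin{equation}\label{eq:Psi}
\cL|n|^{-2s}=\Psi(s)|n|^{2\gamma-2s},\qquad\Psi(s)=-2\beta p(s)\frac{C_s}{C_{s-\gamma}},\qquad\gamma<s<\frac N2.
\end{equation}
This recovers the leading coefficient of \cite[Theorem 5.2]{BGM}, on a larger interval. By the bounds in Lemma \ref{lem:pert}, we may differentiate \eqref{eq:Psi} in $s$ under the integral defining $\cL$.

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Step 1: bounds on $\phi$.} Up to a positive constant, $\phi=|\cdot|^{-2s_+}*\varrho$, where $\varrho$ is the density of an isotropic $2\gamma$-stable law on $\R^N$. This density is bounded and radially decreasing, so $\varrho\lesssim\br n^{-N}$. Splitting the convolution at $|k|=|n|/2$ and using $2s_+<N$ gives $\phi\lesssim\br n^{-2s_+}$. Integrating $\varrho$ over the unit ball only gives the reverse bound. With \eqref{eq:scaling}, this proves \eqref{eq:Phi}.

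The function $\phi$ is smooth, because $g(1)$ has all moments. It is a mixture of Gaussians, so $|\nabla^i\phi(n)|\lesssim|n|^{-i}\phi(n/2)$. Hence
\begin{equation}\label{eq:symbol}
|\nabla^i\phi|\lesssim\br n^{-2s_+-i},\qquad i=0,1,2.
\end{equation}

\emph{Step 2: upper bound.} Lemma \ref{lem:conj} and \eqref{eq:g} give $\partial_t\Phi=\cL\Phi$. Apply Lemma \ref{lem:pert} with $\Lambda=t^{-1/2\gamma}+|n|$ and $A=C\Phi(t,n)$. We find $\rho$ such that
\begin{equation}\label{eq:defect}
|\partial_t\Phi-L\Phi|\le\rho\,\Phi\qquad\text{for all }t>0.
\end{equation}
Lemma \ref{lem:comp}(a), applied to $e^{\rho t}\Phi(\tau+t)$, gives the upper bound in \eqref{eq:main}.

\emph{Step 3: lower bound.} Let $\Theta=\int_0^1\Phi(r)\dd r$. By \eqref{eq:Phi}, $\Theta\gtrsim\Phi(1)$. Since $\lambda\ge1$, also
\[
\br n^{2s_+}\Theta(n)\gtrsim\int_{\br n^{-2\gamma}}^1r^{-\lambda}\dd r\longrightarrow\infty\qquad\text{as }|n|\to\infty.
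\]
Integrating \eqref{eq:defect} and using $\Phi(0+)=0$ gives $L\Theta\le\Phi(1)+\rho\Theta\le\rho'\Theta$ for some $\rho'$. For every $\eps>0$, the function
\[
u(t)=e^{-\rho t}\Phi(\tau+t)-\eps e^{\rho't}\Theta
\]
therefore satisfies the hypotheses of Lemma \ref{lem:comp}(b) on any bounded time interval. So $u(t)\le P_t\Phi(\tau)$, and we let $\eps\to0$.
\end{proof}

\section{Proof of Existence and Regularity}\label{sec:ex}

In this section and the next, $\alpha\le\alpha_d$. Non-existence for $\alpha>\alpha_d$ is proved in Section \ref{sec:blow}.

\subsection{Sobolev weights}
For $0<s<s_+$ and $R\ge1$, \eqref{eq:Phi} gives
\begin{equation}\label{eq:subord}
(R+|n|)^{-2s}\asymp\int_0^{R^{-2\gamma}}\tau^{(s-\sigma_-)/\gamma}\Phi(\tau,n)\frac{\mathrm d\tau}\tau.
\end{equation}
Taking $R=1$ and applying \eqref{eq:main}, we get for $t\le T$
\[
P_t\br\cdot^{-2s}\asymp\int_0^1\tau^{(s-\sigma_-)/\gamma}\Phi(\tau+t)\frac{\mathrm d\tau}\tau.
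\]
If $t>0$ and $0<s\le\sigma_-$, this integral diverges at $\tau=0$ for every $n$. By monotonicity, $P_t\br\cdot^{-2s}\equiv\infty$ for all $s\le\sigma_-$. If $\sigma_-<s<s_+$, splitting at $\tau=t\wedge1$ gives
\begin{equation}\label{eq:Ps}
\begin{aligned}
P_t\br\cdot^{-2s}(n)&\asymp\int_t^{T+1}\tau^{s/\gamma}\br{\tau^{1/2\gamma}n}^{-2s_+}\frac{\mathrm d\tau}\tau\\
&\asymp\br n^{-2s}\big(1+t\br n^{2\gamma}\big)^{-(s_+-s)/\gamma}.
\end{aligned}
\end{equation}
The final bound also holds for $s=s_+$, by \eqref{eq:main} with $\tau=1$. Integrating in time, for $\sigma_-<\sigma\le s_+$,
\begin{equation}\label{eq:timeint}
\int_0^TP_t\br\cdot^{-2\sigma}(n)\dd t\asymp
\begin{cases}
\br n^{-2\sigma-2\gamma},&\sigma<\sigma_+,\\
\br n^{-2s_+}\log(2+|n|),&\sigma=\sigma_+,\\
\br n^{-2s_+},&\sigma>\sigma_+.
\end{cases}
\end{equation}

We also need that, for every $s\in\R$,
\begin{equation}\label{eq:tail}
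P_t\br\cdot^{-2s}\gtrsim\br n^{-2s_+}\qquad\text{for }t\in[T/2,T].
\end{equation}
To see this, fix $s'\in(\sigma_-,s_+)$ and apply $P_t$ to the inequality $\br n^{-2s_+}\le\eps\br n^{-2s'}+C_\eps\br n^{-2s}$. By \eqref{eq:Ps}, both $P_t\br\cdot^{-2s_+}$ and $P_t\br\cdot^{-2s'}$ are comparable to $\br n^{-2s_+}$ for these $t$. For small $\eps$, the first term on the right can be absorbed.

\subsection{Existence and optimal range}
If a square integrable solution exists, Proposition \ref{prop:chaos}(a) and \eqref{eq:tail} with $s=m$ show that $M_0\in H^{-s_+}$.

Conversely, let $M_0\in H^{-s_+}$ and choose $\sigma\in(\sigma_+,s_+\wedge m)$. By \eqref{eq:timeint} and $P_t^\nu\le P_t$, the hypothesis of Proposition \ref{prop:chaos}(b) holds for every $\nu\ge0$. This gives $M$ and $M^\nu$, and
\begin{equation}\label{eq:rep}
\E\,\cE(\psi,M_t)=\cE(P_t\psi,M_0),\qquad\|M\|_{L^2_{t,\omega}H^{-m}}\lesssim\|M_0\|_{H^{-s_+}}.
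\end{equation}
Item (i) of Theorem \ref{thm:main} now follows from the previous subsection, and item (v) from Proposition \ref{prop:chaos}(c).

We turn to (iii). In the stated ranges, \eqref{eq:bdd} follows from \eqref{eq:Ps}. Estimate \eqref{eq:gain} and its reverse follow from \eqref{eq:timeint} with $\sigma=s-\gamma$. Outside these ranges the estimates fail, even for Schwartz data:
\begin{itemize}[leftmargin=*]
\item The left side of \eqref{eq:bdd} is infinite for $s\le\sigma_-$, and that of \eqref{eq:gain} is infinite for $s\le s_-$.
\item For $s>s_+$, data concentrated at high frequency violate both estimates, by \eqref{eq:tail}.
\item For $s=s_+>s_-$, such data violate \eqref{eq:gain}, because of the logarithm in \eqref{eq:timeint}.
\end{itemize}

It remains to prove continuity of paths for $s_-<s<s_+$ and $M_0\in H^{-s}$. For $R'\ge R\ge1$ let $\psi=(\chi(n/R')-\chi(n/R))\br n^{-2s}$. Lemma \ref{lem:pert} with $\Lambda=R+|n|$ gives $|L\psi|\lesssim(R+|n|)^{2\gamma-2s}$, uniformly in $R'$. By \eqref{eq:Ito} and optional stopping, for $\eps>0$,
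\[
\eps\,\P\Big(\sup_{t\le T}\cE(\psi,M_t)>\eps\Big)\lesssim\cE(\psi,M_0)+\int_0^T\E\,\cE\big((R+|\cdot|)^{2\gamma-2s},M_t\big)\dd t.
\]
Let $R'\to\infty$ and then $R\to\infty$. The right side tends to zero, by \eqref{eq:gain} and dominated convergence. So, along a subsequence, the continuous paths $\chi(D/R)M$ converge to $M$ uniformly in $H^{-s}$, almost surely.

\begin{remark}\label{rem:hom}
For $0<s<N/2$, \eqref{eq:kernel} gives $K(|\cdot|^{-2s}\mathbf 1_{|\cdot|\le1})\lesssim\br n^{-2m}$. By \eqref{eq:iso} and \eqref{eq:rep}, the frequencies $|n|\le1$ of $M$ are then controlled in the homogeneous norm. Thus \eqref{eq:bdd}, \eqref{eq:gain} and path continuity also hold with $|n|$ in place of $\br n$, in the same ranges of $s$.
\end{remark}

\subsection{The anomalous spectrum}
We prove (ii). Fix $t>0$ and let $I(\tau)=\E\,\cE(\Phi(\tau),M_t)$. By \eqref{eq:main}, $I(\tau)$ is bounded above and away from zero as $\tau\to0$. For $0<\eps<t$, the semigroup property and \eqref{eq:main} place $P_t\Phi(\tau)$ between the two functions $e^{\pm\rho\eps}P_{t-\eps}\Phi(\tau+\eps)$. By \eqref{eq:scaling} and \eqref{eq:symbol}, $\Phi(\tau+\eps)/\Phi(\eps)\to1$ uniformly as $\tau\to0$. Hence $\limsup I\le e^{2\rho\eps}\liminf I$ for every small $\eps$. So $I(0+)$ exists and lies in $(0,\infty)$.

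Let $\mu$ be the image under $n\mapsto\log|n|$ of the measure $\mathbf 1_{|n|\ge1}|n|^{-2\sigma_-}\E|\widehat M_t(n)|^2\dd n$. Put $F(x)=e^{2\sigma_-x}\phi(e^x)$. This function is positive, continuous and exponentially decaying at both ends. The frequencies $|n|\le1$ contribute $O(\tau^{\sigma_-/\gamma})$ to $I(\tau)$, so
\[
\int F(x-y)\,\mu(\mathrm dx)\longrightarrow I(0+)\qquad\text{as }y\to\infty.
\]
In particular $\sup_y\mu([y,y+1])<\infty$. The Fourier transform of $F$ is $\int_0^\infty r^{z-1}\phi(r)\dd r$, on the line $\operatorname{Re}z=2\sigma_-$. By Parseval's identity and \eqref{eq:g}, this is a nonzero constant times
\[
C_{z/2}^{-1}\,(4\beta\gamma^2)^{-z/2\gamma}\,\Gamma\Big(\frac{2s_+-z}{2\gamma}\Big).
\]
It does not vanish, because $0<\operatorname{Re}z<2s_+<N$.

Wiener's second Tauberian theorem \cite[Chapter II]{Kor} states that under these conditions
\[
\int H(x-y)\,\mu(\mathrm dx)\longrightarrow I(0+)\,\frac{\int H}{\int F}
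\]
for every continuous $H$ with $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|H|<\infty$. Since $\mu\ge0$, approximation from above and below extends this to $H(x)=e^{2\sigma_-x}\mathbf 1_{x\le0}$. Taking $y=\log R$ proves (ii).

\section{Proof of Uniqueness}\label{sec:uniq}

We first check that $M$ satisfies \eqref{eq:U}. By \eqref{eq:Phi} and dominated convergence, $\cE(\Phi(r),M_0)=o(r^{-\lambda})$ as $r\to0$. Hence, as $\tau\to0$,
\[
\int_0^T\E\,\cE(\Phi(\tau),M_t)\dd t\lesssim\int_\tau^{\tau+T}\cE(\Phi(r),M_0)\dd r=o\big(\tau^{\sigma_-/\gamma}\zeta(\tau^{-1/2\gamma})\big).
\]
Take $\sigma\in(\sigma_+,s_+\wedge m)$. From $\br{n/R}^{-2m}\lesssim R^{2\sigma}(R+|n|)^{-2\sigma}$ and \eqref{eq:subord},
\[
\int_0^T\E\,\cE\big(\br{\cdot/R}^{-2m},M_t\big)\dd t\lesssim R^{2\sigma}\int_0^{R^{-2\gamma}}\tau^{\sigma/\gamma}\,o\big(\zeta(\tau^{-1/2\gamma})\big)\frac{\mathrm d\tau}\tau=o(\zeta(R)).
\]

\begin{lemma}\label{lem:cutoff}
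There are bounded, compactly supported radial functions $\psi_R\ge0$, $R\geq1$, which converge pointwise to $1\wedge|n|^{-2s_+}$ as $R\to\infty$ and satisfy, with $C$ independent of $R$,
\[
L\psi_R\le C\psi_R+C\zeta(R)^{-1}\br{n/R}^{-2m}.
\]
\end{lemma}

\begin{proof}
Let $f=|n|^{-2s_+}$ if $\alpha<\alpha_d$, and $f=|n|^{-2s_+}\log(4/|n|)$ if $\alpha=\alpha_d$. In the second case $s_+$ is a double zero of $\Psi$. So $\cL f=0$ in both cases, by \eqref{eq:Psi}. Also $f(1/R)=R^{2\gamma}\zeta(R)$. Define
\[
u_R=\frac{f(\cdot/R)}{f(1/R)},\qquad\psi_R=\chi(\cdot/R)\,(1\wedge u_R).
\]
Then $0\le\psi_R\le1\wedge|n|^{-2s_+}$, and the convergence is clear. We distinguish three regions.

If $|n|\le1$, then $\psi_R(n)=1$, and $L\psi_R\le K\psi_R\lesssim1$ because $s_+>\gamma$.

If $1\le|n|\le4R$, we use that $\psi_R\le\chi(\cdot/R)u_R$, with equality at $n$. Since $K$ is positive,
\[
L\psi_R(n)\le Lu_R(n)-L\big[(1-\chi(\cdot/R))u_R\big](n).
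\]
As $\cL u_R=0$, Lemma \ref{lem:pert} with $\Lambda=|n|$ bounds the first term by $Cu_R(n)=C\psi_R(n)$ for $|n|\le R$. For $R\le|n|\le4R$ it gives the bound $C/f(1/R)\le C/\zeta(R)$. The same lemma with $\Lambda=4R$ bounds the second term by $CR^{2\gamma}/f(1/R)=C/\zeta(R)$.

If $|n|\ge4R$, then \eqref{eq:kernel} and $2s_+<N$ give
\[
L\psi_R(n)\lesssim|n|^{-2m}\int_{\R^N}\psi_R\lesssim\frac{|n|^{-2m}R^N}{f(1/R)}=\frac{|n/R|^{-2m}}{\zeta(R)}.\qedhere
\]
\end{proof}

Let $D$ be the difference of two solutions satisfying \eqref{eq:U}, with the same datum. Then $D$ also satisfies \eqref{eq:U}. Put
\[
Y^R_t=\zeta(R)^{-1}\int_0^t\cE\big(\br{\cdot/R}^{-2m},D_r\big)\dd r.
\]
By \eqref{eq:Ito} and Lemma \ref{lem:cutoff}, $e^{-Ct}\cE(\psi_R,D_t)$ is at most $CY^R_t$ plus a local martingale starting from zero. Stop when $Y^R$ reaches $\eps$, localize, and apply Fatou's lemma. For every $\eps'>0$ this gives
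\[
\P\big(\cE(\psi_R,D_t)>\eps'\big)\le\P(Y^R_T\ge\eps)+Ce^{CT}\eps/\eps'.
\]
Letting $R\to\infty$ and then $\eps\to0$ shows that $\cE(\psi_R,D_t)\to0$ in probability. By Fatou's lemma along a subsequence, $D_t=0$ almost surely. Paths are continuous, so $D\equiv0$. This proves (iv).

\section{Proof of Blow-up}\label{sec:blow}

\subsection{Above the threshold}
Let $\alpha>\alpha_d$.

\begin{lemma}\label{lem:sub}
There are constants $c,c',R_0>0$ and a continuous radial function $u\ge0$, not identically zero and supported in an annulus, such that
\[
P^\nu_t\,u(\cdot/R)\ge e^{cR^{2\gamma}t}u(\cdot/R)\qquad\text{whenever }R\ge R_0\text{ and }\nu R^{2\alpha}\le c'.
\]
\end{lemma}

\begin{proof}
Now $p<0$ on $\R$. So $\Psi$ in \eqref{eq:Psi} is positive and tends to $+\infty$ at both ends of $(\gamma,N/2)$. At a minimum point $s_0$ we have $\Psi(s_0)>0$ and $\Psi'(s_0)=0$. Moreover, with $|e|=1$ and $k=e-q$,
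\[
\Psi''(s_0)=4\int_{\R^N}J_*(q)\big(|k|^2+\theta\,e\cdot q\big)|k|^{-2s_0}\log^2|k|\dd q>0.
\]
Let $h(x)=(1-x^2)^3-\frac18$ and $\psi(n)=|n|^{-2s_0}h(x)$, where $x=\eps\log|n|$. The set $\{\psi\ge0\}$ is the closed annulus $\mathcal R=\{x^2\le\frac12\}$. Differentiating \eqref{eq:Psi} in $s$ gives, on $\mathcal R$,
\begin{align*}
|n|^{2s_0-2\gamma}\cL\psi&=\sum_{i=0}^6\frac{(-\eps/2)^i}{i!}\Psi^{(i)}(s_0)h^{(i)}(x)\\
&=\Psi(s_0)h(x)+\frac{\eps^2}8\Psi''(s_0)h''(x)+O(\eps^3).
\end{align*}
For $x^2\le\frac14$ we have $h\ge\frac{19}{64}$. For $\frac14\le x^2\le\frac12$ we have $h\ge0$ and $h''=6(1-x^2)(5x^2-1)\ge\frac34$. So we can fix $\eps$ small enough that $\cL\psi\ge c_1>0$ on $\mathcal R$.

Take $u=\psi_+$. On $R\mathcal R$, positivity of $K$ and Lemma \ref{lem:pert} give
\[
L_\nu[u(\cdot/R)]\ge L_\nu[\psi(\cdot/R)]\ge c_1R^{2\gamma}-C-C\nu R^2.
\]
Outside $R\mathcal R$ we have $L_\nu[u(\cdot/R)]\ge0$. Since $u$ is bounded, suitable constants give $L_\nu[u(\cdot/R)]\ge cR^{2\gamma}u(\cdot/R)$ everywhere. Now apply Lemma \ref{lem:comp}(b).
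\end{proof}

Let $M_0\ne0$, and choose $R_1$ with $\int_{|n|\le R_1}|\widehat M_0|^2>0$. For $|n|\le R_1$ and large $R$, \eqref{eq:kernel} gives $K[u(\cdot/R)](n)\gtrsim R^{2\gamma}\ge1$. Insert Lemma \ref{lem:sub} into \eqref{eq:Duhamel}, keep only $r\in[t/2,t]$, and use $u(\cdot/R)\lesssim R^{2s}\br n^{-2s}$. For $t>0$, large $R$ and $\nu R^{2\alpha}\le c'$, we obtain
\begin{equation}\label{eq:growth}
\cE\big(P^\nu_t\br\cdot^{-2s},M_0\big)\ge c(t,s,M_0)\,R^{-2s}e^{cR^{2\gamma}t/2}.
\end{equation}
If $\nu=0$, we may let $R\to\infty$, so the left side is infinite for every $t>0$. By Proposition \ref{prop:chaos}(a) with $s=m$, there is no square integrable solution. This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:dynamo}]
Let $\ell=\nu^{1/2\alpha}\le1$ and $\psi=\br{\ell n}^{-2s}$. Lemma \ref{lem:pert} with $\Lambda=\ell^{-1}+|n|$ gives
\[
L_\nu\psi\le\ell^{-2\gamma}\big(C\br{\ell n}^{2\gamma}-2|\ell n|^2\big)\psi\le C'\nu^{-\gamma/\alpha}\psi.
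\]
Since $\br n^{-2s}\le\psi\le\ell^{-2s}\br n^{-2s}$, Lemma \ref{lem:comp}(a) yields
\[
P^\nu_t\br\cdot^{-2s}\le\nu^{-s/\alpha}e^{C'\nu^{-\gamma/\alpha}t}\br n^{-2s}.
\]
As $s\le m$, Proposition \ref{prop:chaos}(b) gives $M^\nu$ and the upper bound. The lower bound is \eqref{eq:growth} with $R=(c'/\nu)^{1/2\alpha}$.
\end{proof}

\subsection{Instantaneous blow-up of the $L^2$ norm}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Let $\psi_R=\chi(\cdot/R)^2$ and $X^R_t=R^{-2\gamma}\cE(\psi_R,M_t)$. We estimate the drift and the martingale part of $X^R$ in \eqref{eq:Ito}.

\emph{Drift.} By Lemma \ref{lem:pert}, the functions $R^{-2\gamma}L\psi_R$ are uniformly bounded and equal $(\cL\chi^2)(\cdot/R)+O(R^{-2\gamma})$. They converge pointwise to
\[
c_2:=(\cL\chi^2)(0)=\int_{\R^N}|q|^2J_*(q)\chi(q)^2\dd q>0.
\]

\emph{Martingale part.} Write $\chi_R=\chi(D/R)$. For $M\in L^2_{\dv}$ and $v\in H^m_{\dv}$, we have $\br{\chi_RM,v\cdot\nabla\chi_RM}=0$. Hence
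\[
\br{\chi_R^2M,B[M]v}=\big\langle\chi_RM,\,[\chi_R,v\cdot\nabla]M-\chi_R(M\cdot\nabla v)\big\rangle=\int_{\R^d}\widehat v(q)\cdot V(q)\dd q,
\]
where $V(q)$ is an integral over $|k|\le2R$ which pairs $\widehat{\chi_RM}(k)$ with $\widehat M(n)$, $n=k-q$. In the commutator term, $\widehat v(q)\cdot n=\widehat v(q)\cdot k$ and $|k||\chi(k/R)-\chi(n/R)|\lesssim|q|\wedge R$. In the stretching term, $|q\cdot\widehat M(n)|=|k\cdot\widehat M(n)|\lesssim(|q|\wedge R)|\widehat M(n)|$. By Cauchy-Schwarz, $|V(q)|\lesssim(|q|\wedge R)\|\chi_RM\|_{L^2}\|M\|_{L^2}$. Therefore
\[
\sum_j\br{\chi_R^2M,B[M]v_j}^2\lesssim\int_{\R^d}\br q^{-2m}|V(q)|^2\dd q\lesssim R^{2\gamma}\cE(\psi_R,M)\|M\|^2_{L^2}.
\]
So the martingale part $Z^R$ of $X^R$ satisfies $\mathrm d[Z^R]_t\lesssim X^R_t\|M_t\|^2_{L^2}\dd t$.

\emph{Conclusion.} Fix $t_0<T$ and work on the event $\{M_{t_0}\in L^2\}$, which is measurable at time $t_0$. Define
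\begin{gather*}
U_t=\int_{t_0}^t\|M_r\|^2_{L^2}\dd r,\qquad\tau=T\wedge\inf\{t\ge t_0:U_t>1\},\\
\tau_R=\tau\wedge\inf\{t\ge t_0:X^R_t\ge c_2+1\}.
\end{gather*}
By monotone convergence $U_\tau\le1$. As $R\to\infty$, $X^R_t\to0$ whenever $M_t\in L^2$. This applies to $t=t_0$ and to almost every $t\in[t_0,\tau]$.

By dominated convergence, the drift of $X^R$ converges to $c_2U$ uniformly on $[t_0,\tau]$, and $[Z^R]_{\tau_R}-[Z^R]_{t_0}\to0$ almost surely. Hence $\sup_{[t_0,\tau_R]}|X^R-c_2U|\to0$ in probability. Since $c_2U\le c_2$ on $[t_0,\tau]$, we have $\tau_R=\tau$ with probability tending to one. So $X^R\to c_2U$ uniformly on $[t_0,\tau]$, in probability. But $X^R_t\to0$ for almost every such $t$, and therefore $U_\tau=0$.

If $M_{t_0}\ne0$, continuity of paths now forces $\tau=t_0$. This means $U_t=\infty$ for all $t>t_0$. By Fubini's theorem, almost surely this conclusion holds for almost every $t_0$ with $M_{t_0}\in L^2\setminus\{0\}$. If $0<\int_I\|M_t\|_{L^2}^2\dd t<\infty$, such times $t_0$ form a subset of $I$ of positive measure, which is a contradiction. The last assertion of the theorem follows from continuity at $t=0$.
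\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} H. Arponen and P. Horvai, Dynamo effect in the Kraichnan magnetohydrodynamic turbulence, \emph{J. Stat. Phys.} 129 (2007), 205--239.
\bibitem{BGM} M. Bagnara, F. Grotto and M. Maurelli, Anomalous regularization in Kazantsev-Kraichnan model, arXiv:2411.09482 (2024).
\bibitem{BP} M. Bagnara and U. Pappalettera, A sharp $W^{s,p}$ threshold for Kraichnan's passive scalar, arXiv:2612.46979.
\bibitem{BG} P. Baras and J. A. Goldstein, The heat equation with a singular potential, \emph{Trans. Amer. Math. Soc.} 284 (1984), 121--139.
\bibitem{BGK} D. Bernard, K. Gaw\k{e}dzki and A. Kupiainen, Slow modes in passive advection, \emph{J. Stat. Phys.} 90 (1998), 519--569.
\bibitem{CM} M. Coghi and M. Maurelli, Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity, \emph{Nonlinearity} 39 (2026), 055003.
\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
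\bibitem{DGP} T. D. Drivas, L. Galeati and U. Pappalettera, Anomalous dissipation and regularization in isotropic Gaussian turbulence, arXiv:2509.10211.
\bibitem{EN} G. L. Eyink and A. F. Neto, Small-scale kinematic dynamo and non-dynamo in inertial-range turbulence, arXiv:0908.1598.
\bibitem{EX} G. L. Eyink and J. Xin, Self-similar decay in the Kraichnan model of a passive scalar, \emph{J. Stat. Phys.} 100 (2000), 679--741.
\bibitem{GGM} L. Galeati, F. Grotto and M. Maurelli, Anomalous regularization in Kraichnan's passive scalar model, \emph{Probab. Theory Related Fields} 196 (2026), 255--291.
\bibitem{Kaz} A. P. Kazantsev, Enhancement of a magnetic field by a conducting fluid, \emph{Sov. Phys. JETP} 26 (1968), 1031--1034.
\bibitem{Kor} J. Korevaar, \emph{Tauberian Theory: A Century of Developments}, Springer, 2004.
\bibitem{Kra} R. H. Kraichnan, Small-scale structure of a scalar field convected by turbulence, \emph{Phys. Fluids} 11 (1968), 945--953.
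\bibitem{LR} Y. Le Jan and O. Raimond, Integration of Brownian vector fields, \emph{Ann. Probab.} 30 (2002), 826--873.
\bibitem{LoR} S. V. Lototskii and B. L. Rozovskii, Passive scalar equation in a turbulent incompressible Gaussian velocity field, \emph{Russian Math. Surveys} 59 (2004), 297--312.
\bibitem{Row} K. Rowan, The Obukhov--Corrsin spectrum of passive scalar turbulence through anomalous regularization, arXiv:2512.02853.
\bibitem{Ver} M. Vergassola, Anomalous scaling for passively advected magnetic fields, \emph{Phys. Rev. E} 53 (1996), R3021--R3024.
\bibitem{Vin} D. Vincenzi, The Kraichnan--Kazantsev dynamo, \emph{J. Stat. Phys.} 106 (2002), 1073--1091.
\end{thebibliography}

\end{document}
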